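\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\K}{\Bbbk}
\newcommand{\kp}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Car}{\mathsf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
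\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Moment maps for regular $\theta$-representations]{On the null-fiber of the moment map for regular $\theta$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $(G,V)$ be a stable representation whose generic stabilizer has a torus as identity component. We show that an inequality between the weights of $V$ and the roots of $G$ forces the null-fiber of the moment map to be integral and Cohen--Macaulay. We then consider the $\theta$-representations containing a regular semisimple element. Apart from one family, we determine those whose null-fiber is normal. This contains both Bulois' classification in the locally free stable case and the normality of the commuting scheme in characteristic zero. It also settles the case of quasi-split symmetric pairs and of cyclic quivers with constant dimension vector.
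\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our base field $\K$ is algebraically closed of characteristic zero. To a representation $V$ of a connected reductive group $G$, one attaches the moment map
\[\mu:V\oplus V^*\to\g^*,\qquad \mu(x,\varphi)(\xi)=\varphi(\xi x),\]
and the scheme $X=X(G,V):=\mu^{-1}(0)$. Our main examples are Vinberg's $\theta$-representations $(G,V)=(H_0,\h_1)$, which come from a $\ZZ_m$-grading $\h=\bigoplus\h_i$ of a reductive Lie algebra \cite{Vin76}. For them, $X$ is the scheme of commuting pairs in $\h_1\times\h_{-1}$.

Two kinds of normality results are known in this setting. When $(G,V)$ is stable and locally free, $X$ is a complete intersection. Panyushev \cite{Pan94} proved it normal for symmetric pairs of maximal rank. Bulois \cite[Theorem~4.6]{Bu} showed that, for $\h$ simple, it is normal with exactly five exceptions, of type $E$ and with $m\in\{9,14,15,20,24\}$. When $m=1$, $X$ is the commuting scheme of $\h$, which is not a complete intersection. Ginzburg \cite{Gin12} proved that its normalization is Cohen--Macaulay. Sempliner and Yang \cite{SY} recently proved that the scheme itself is normal and Cohen--Macaulay, by means of the categorical local Langlands correspondence. See also \cite{SXY} for $\mathfrak{gl}_n$ and \cite{Goy} for $G_2$.

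In both situations the grading is \emph{regular}: $\h_1$ contains a regular semisimple element of $\h$. We study regular gradings in general. The main difficulty is Serre's condition $(S_2)$, and we obtain it from a criterion valid outside of the $\theta$-setting (Theorem~\ref{thm_CM}). It turns out that, for a regular grading of a simple Lie algebra which is not locally free, $X$ is normal and Cohen--Macaulay as soon as it is irreducible, and that this happens exactly in the cases of Table~\ref{tab_normal} (Theorem~\ref{thm_theta}). One family has to be excluded from this statement, and \emph{we leave it undecided}:
\begin{equation}\label{open}\tag{$\dagger$}
\begin{gathered}
\h=\fso_{3k+2},\quad m=3,\quad k\text{ even},\\
G=SO_{k+2}\times GL_k,\quad V=\Hom(\K^{k+2},\K^k)\oplus\Lambda^2(\K^k)^*.
\end{gathered}
\end{equation}
Non-regular gradings are not treated. Among the new normal cases are the representation schemes of preprojective algebras of cyclic quivers with constant dimension vector; the reducedness of such schemes is left open in \cite{CY}. We also get new cases of the symplectic Chevalley restriction conjecture of \cite{BLLT} (Remark~\ref{rk_red}).

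The proof of the criterion does not use \cite{SY}, whose results in positive characteristic and for groups we do not recover. We show that, modulo a large prime, the coordinate ring of $X$ is, at the origin, a direct summand of the $D$-module $D/D\g$. Several ingredients are borrowed. The homological behavior of $D/D\g$ was studied in \cite{BNS}, and the description of the center of $D$ is that of \cite{BMR}. Splitting off a power of a fixed element in order to kill $\Ext$ modules is the test element argument of Hochster and Huneke \cite{HH}. The splitting comes from a theorem of Hara \cite{Ha} and Mehta--Srinivas \cite{MS}. Finally, our function $\Delta$ is the monopole dimension of Gaiotto and Witten \cite{GW}, and the inequality $\Delta\geqslant0$ also appears in the work of Benoist and Kobayashi \cite{BeKo}.

\section{Generalities}\label{gener}

Let $n=\dim V$. Fix a maximal torus $T\subset G$, with Weyl group $W_G$, and put $\Gamma=X_*(T)\otimes\QQ$. Given a $T$-module $M$ and $\lambda\in\Gamma$, let $\|M\|=\sum_\nu|\nu(\lambda)|$, the weights $\nu$ of $M$ being counted with multiplicity. Set
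\[\Delta(\lambda):=\tfrac12\big(\|V\|-\|\g\|\big).\]
This function is $W_G$-invariant, and it is convex on each Weyl chamber.

Assume that $(G,V)$ is \emph{stable}, that is, a general orbit is closed. Let $c$ be its dimension. The points with smaller orbit dimension form a closed cone, on which some nonzero homogeneous invariant $\delta$ vanishes. All orbits in $V_\delta:=\{\delta\ne0\}$ are closed of dimension $c$. By Luna's slice theorem, for $x\in V_\delta$, the group $G_x^\circ$ acts trivially on $V/\g x$ and is conjugate to a fixed reductive group $S$. We put $d=\dim S$. The part $X_\delta$ of $X$ lying over $V_\delta$ is a vector bundle of dimension $2n-c$. Its closure $X^\circ$ is the \emph{main component} of $X$.

When $S$ is a torus, we take $S\subset T$ and write $\Gamma_S=X_*(S)\otimes\QQ$. As an $S$-module, $V$ then has the same nonzero weights as $\g$. Hence $\Delta$ vanishes on $\Gamma_S$, and $\det_V$ is trivial on $S$.

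\begin{definition}
We say that $(G,V)$ satisfies $(\star)$ if it is stable, $S$ is a torus, and $\Delta>0$ outside of $W_G\Gamma_S$.
\end{definition}

\begin{lemma}\label{check}
Assume that $(G,V)$ is stable and that $S$ is a torus. Each of the following conditions implies $(\star)$.
\begin{enumerate}[label=(\roman*)]
\item $\Delta>0$ outside of the $W_G$-translates of some $d$-dimensional subspace.
\item There are a $d$-dimensional torus $S'\subset T$ and a general $\lambda_0\in\Gamma_{S'}$ such that
\begin{equation}\label{balance}
\sum_{\nu\text{ weight of }V}\sgn(\nu(\lambda_0))\,\nu=\sum_{\alpha\text{ root}}\sgn(\alpha(\lambda_0))\,\alpha,
\end{equation}
and the function $\Delta'$ of $(Z_G(S'),V^{S'})$ is positive outside of $\Gamma_{S'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), one of the translates contains $\Gamma_S$, hence equals it. In (ii), we have $\Delta=\Delta'$ near $\lambda_0$. By convexity, $\Delta>0$ outside of $\Gamma_{S'}$ on a closed chamber containing $\lambda_0$. So (i) applies.
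\end{proof}

\begin{lemma}\label{reducible}
Assume that $(G,V)$ is stable and that $S$ is a torus. Then $X$ is reducible in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $d>0$, and $V=V_1\oplus V_2$ with $(G,V_1^*\oplus V_2)$ locally free.
\item $G$ is isogenous to $SL(A)\times G'$ and $V=\Hom(U,A)\oplus V'$, where $U$ and $V'$ are $G'$-modules and $\dim A=\dim U=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two representations have isomorphic null-fibers. So $X$ has a component of dimension $2n-\dim G<2n-c$.

(ii) Write points of $X$ as $(f,f^*,v,v^*)$, with $f:U\to A$ and $f^*:A\to U$. The equations given by $\fsl(A)$ say that $ff^*$ is scalar. Thus $f^*f$ is scalar when $f$ is invertible, and therefore on $X^\circ$.

Let $v$ and $f$ be general. The elements of $\g'_v$ which are traceless on $U$ form a Lie algebra which embeds in the stabilizer of $(f,v)$. So $\g'_v$ is solvable and preserves a line of $U$. Let $e$ be a nilpotent endomorphism of $U$ with this line as image. The linear form $\xi\mapsto\tr(e\,\xi|_U)$ vanishes on $\g'_v$, so it equals $\xi\mapsto v^*(\xi v)$ for some $v^*$. Now choose $f,f^*$ of rank one with $ff^*=0$ and $f^*f=e$. We get a point of $X\setminus X^\circ$.
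\end{proof}

\begin{lemma}\label{line}
Let $X_0$ be a normal Cohen--Macaulay irreducible affine variety, and let $f\neq0$ be a regular function on it. Then $\{ab=f\}\subset X_0\times\mathbb A^2$ has the same properties.
\end{lemma}

\begin{proof}
This hypersurface is Cohen--Macaulay. The open sets $a\ne0$ and $b\neq0$ meet, are isomorphic to $X_0\times\mathbb G_m$, and the complement of their union has codimension at least two.
\end{proof}

We will reduce modulo $p$. Finitely many objects over $\K$ are defined over a finitely generated ring $R\subset \K$. A property holds for a \emph{general reduction} if it holds over the algebraic closure $\kp$ of the residue field at every closed point of some dense open subset of $\operatorname{Spec}R$. All large primes occur as characteristics of such points. We denote by $\Car$ the Cartier operator on forms of top degree. It kills exact forms, satisfies $\Car(f^p\eta)=f\Car(\eta)$, and commutes with residues and with traces of separable extensions.

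\begin{theorem}[{\cite[\S\S3--4]{Ha}, see also \cite{MS}}]\label{hara}
Let $Z$ be a smooth variety, projective and birational over a normal affine variety. Let $E$ be an ample $\QQ$-divisor on $Z$ with simple normal crossing support. For a general reduction, the map $\Car:H^0(\omega_Z(\lceil pE\rceil))\to H^0(\omega_Z(\lceil E\rceil))$ is surjective.
\end{theorem}

Hara states the dual assertion, on the injectivity of Frobenius on local cohomology. We need the following consequence.

\begin{corollary}\label{cor_hara}
Let $Z$ be a smooth irreducible variety, projective and generically finite over an affine variety, and let $u\ne0$ be a regular function on $Z$. For a general reduction, $H^0(\omega_Z)\subset\Car(uH^0(\omega_Z))$.
\end{corollary}

\begin{proof}
By Stein factorization, $Z$ resolves a normal affine variety, and $H^0(\omega_Z)$ does not depend on the resolution. So we may assume that there is an effective divisor $E_0$, with $-E_0$ ample, such that $E_0+\operatorname{div}u$ has simple normal crossing support. Take $E=-\epsilon(E_0+\operatorname{div}u)$ with $\epsilon>0$ small. Then $\lceil E\rceil=0$, and $\lceil pE\rceil\leqslant-\operatorname{div}u$ for large $p$.
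\end{proof}

\section{Null-fiber of the moment map -- toral stabilizer case}\label{toral}

\begin{theorem}\label{thm_CM}
If $(G,V)$ satisfies $(\star)$, then the scheme $X$ is reduced, irreducible and Cohen--Macaulay.
\end{theorem}

The proof has three parts. Proposition~\ref{split} translates $(\star)$ into a non-vanishing statement for the Cartier operator. Lemma~\ref{ext} shows that a fixed power of $\delta$ kills the unwanted $\Ext$ modules of $D/D\g$. We then combine the two in characteristic $p$.

Passing to a finite cover of $G$ does not change $X$, so we assume that $\det_V=\chi^2$ for a character $\chi$. Note that $\chi$ is trivial on $S$. Fix invariant volume forms $d\gamma$ on $G$ and $dx$ on $V$, and set
\[a:G\times V\to V\times V,\quad(\gamma,x)\mapsto(x,\gamma x),\qquad\qquad\omega=\chi(\gamma)\,d\gamma\wedge dx.\]
Functions on $V\times V$ are viewed on $G\times V$ through $a$, and $\delta$ stands for $\delta(x)$. The map $a$ is equivariant for the action $(g_1,g_2)(\gamma,x)=(g_2\gamma g_1^{-1},g_1x)$ of $G\times G$. The closure $Y$ of its image has dimension $n+c$.

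\begin{proposition}\label{split}
Assume $(\star)$. There is an integer $N\geqslant1$ with the following property. Given $\ell\geqslant0$, for a general reduction with $p\equiv1\pmod N$, there exists $F\in\delta^\ell\,\kp[V\times V]$ such that $\Car(F\omega)$ does not vanish at $(1,0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a compactification.} Choose a closed Weyl chamber whose intersection with $\Gamma_S$ has dimension $d$. Subdivide it into a smooth projective fan such that every weight of $V$ has constant sign on each cone. Let $\overline G$ be the corresponding smooth projective toroidal embedding of $G$ \cite[\S6.2]{BrKu}. Its boundary has simple normal crossings. The components correspond to the primitive generators $\lambda_j$ of the rays, and the strata to the cones. It is covered by translates of an open set $U^-\times\overline T\times U^+$, where $\overline T$ is the toric variety of the fan and $U^\pm$ are opposite maximal unipotent subgroups. In this chart one reads that $d\gamma$ has order $-1-\frac12\sum_\alpha|\alpha(\lambda_j)|$ along the $j$-th component.

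The map sending $\gamma$ to its graph in $V\oplus V$ extends to a morphism from $\overline G$ to the Grassmannian. Indeed, let $(e_\nu)$ be a weight basis of $V$. On the toric chart of a cone, the graph of $t$ has a basis made of the $(e_\nu,\nu(t)e_\nu)$ for $\nu\geqslant0$ on the cone, and of the $(\nu(t)^{-1}e_\nu,e_\nu)$ for the other $\nu$.

Let $\X\to\overline G$ be the pull-back of the tautological bundle. It is smooth, it contains $G\times V$ as the complement of a simple normal crossing divisor $\bigcup\X_j$, and $a$ extends to a projective morphism $\X\to Y$. In the above basis, $dx$ contributes $\sum_{\nu(\lambda_j)<0}|\nu(\lambda_j)|$ to the order along $\X_j$, and $\chi$ contributes $\frac12\sum_\nu\nu(\lambda_j)$. Hence
\begin{equation}\label{order}
\operatorname{ord}_{\X_j}\omega=\Delta(\lambda_j)-1.
\end{equation}

\emph{Step 2: a residue.} Let $\sigma$ be a cone whose relative interior meets $\Gamma_S$ in dimension $d$. The function $\Delta$ is linear and non-negative on each cone, so it vanishes on $\sigma$. By $(\star)$, it vanishes on no cone of dimension greater than $d$. Thus $\sigma$ spans $\Gamma_S$, and $\Delta(\lambda_j)>0$ whenever $\lambda_j\notin\sigma$ generates a cone of the fan together with $\sigma$.

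Put $Z=\bigcap_{\lambda_j\in\sigma}\X_j$, with $Z=\X$ if $d=0$. It is smooth and irreducible of dimension $n+c$. By \eqref{order}, $\omega$ has simple poles along the $d$ divisors containing $Z$, and no pole along the other divisors meeting $Z$. So its iterated residue $\eta$ is a nonzero \emph{regular} form on $Z$.

The set $a(Z)$ is closed and $G\times G$-stable. It contains $(x,x)$ for $x\in V^S$, since this point lies on the graph of every element of $S$. As $V_\delta\subset G\cdot V^S$, we get $a(Z)=Y$. Hence $Z\to Y$ is generically finite.

\emph{Step 3: descent of $\eta$.} Fix a nonzero rational form $\eta_Y$ of top degree on $Y$, and write $\eta=h\,a^*\eta_Y$ with $h\in\K(Z)$. We claim that $h^N\in\K(Y)$ for some $N$.

Let $y=(x,x')$ be the geometric generic point of $Y$. The fiber of $\X$ over $y$ is smooth with simple normal crossing boundary, and its interior is a torsor under $G_x\times1$. On this interior, $\omega/a^*\eta_Y$ is a volume form which is semi-invariant under $G_x$. It is invariant under the torus $G_x^\circ$, because $\chi$ is trivial on $G_x^\circ$, and $T_yY$ is an extension of $V$ by a trivial module. So, on each connected component, it equals
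\[\kappa\;\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d},\]
where the $z_i$ are torus coordinates and $\kappa$ is a constant. For $N=2\,|G_x/G_x^\circ|$, the constant $\kappa^N$ is the same on all components.

At a point of $Z$ over $y$, the residue of $\bigwedge dz_i/z_i$ is the determinant of the orders of the $z_i$ along the $\X_j\supset Z$, which is an integer. The values of $h^N$ at these points therefore differ by positive rational factors. But these values are the conjugates of $h^N$ over $\K(Y)$. An element of a finite Galois group cannot multiply a nonzero element by a positive rational number other than $1$. The claim follows.

\emph{Step 4: Hara's theorem.} Let $\Tr$ be the trace of $\K(Z)/\K(Y)$. The $\K[Y]$-module $H^0(\omega_Z)$ is finitely generated. So there is a nonzero $b\in\K[Y]$ such that $b\Tr(f)\in\K[Y]$ whenever $f\eta\in H^0(\omega_Z)$.

Take a general reduction with $p\equiv1\pmod N$. Corollary~\ref{cor_hara}, applied to $u=b\delta^\ell$, gives $F'\in\kp(Z)$ with
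\[F'\eta\in b\delta^\ell H^0(\omega_Z),\qquad\Car(F'\eta)=\eta.\]
The last relation reads $\Car(F'h^{1-p}\eta_Y)=\eta_Y$, where $h^{1-p}\in\kp(Y)$ by Step 3. Taking traces, we see that $F:=\Tr(F')/[\kp(Z):\kp(Y)]$ satisfies $\Car(F\eta)=\eta$. Moreover $F\in\delta^\ell\kp[Y]$. Lift it to $\delta^\ell\kp[V\times V]$.

\emph{Step 5: conclusion.} The forms $\omega$ and $\eta$ have weight $n$ for the dilations of $V$, and $\Car$ divides weights by $p$. So we may replace $F$ by its homogeneous component of degree $(p-1)n$. Then $\Car(F\omega)$ is regular on $G\times V$ and of weight $n$, so it equals $\phi(\gamma)\omega$ for some $\phi\in\kp[G]$. Its residue along $Z$ is $\Car(F\eta)=\eta$, hence $\phi\ne0$. The group $1\times G$ preserves $\delta^\ell\kp[V\times V]$ and multiplies $\omega$ by scalars. After a translation, we therefore have $\phi(1)\neq0$.
\end{proof}

Let $D$ be the Weyl algebra of $V$, with its order filtration. Differentiating the action $(\gamma\cdot f)(x)=\chi(\gamma)^{-1}f(\gamma^{-1}x)$ on $\K[V]$ gives a homomorphism $\varrho:U(\g)\to D$. The symbols of the $\varrho(\xi)$, $\xi\in\g$, generate the ideal of $X$. Put
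\[\M=D/D\varrho(\g).\]
Since $\delta$ commutes with $\varrho(\g)$, right multiplication by $\delta$ defines an endomorphism $\rho$ of the $D$-module $\M$.

\begin{lemma}\label{ext}
There exists $\ell$ such that $\rho$ is injective on $\rho^\ell\M$, and $\rho^\ell$ acts by zero on $\Ext^i_D(\M,D)$ for all $i\ne c$ with $i\leqslant 2n$. The same holds, with the same $\ell$, for a general reduction.
\end{lemma}

\begin{proof}
The first assertion holds for large $\ell$ because $\M$ is noetherian.

Locally on $V_\delta$, choose $\xi_1,\dots,\xi_c\in\g$ whose vector fields form a basis of the tangent spaces to the orbits. As $d\chi$ vanishes on each $\g_x$, every $\varrho(\xi)$ is a combination of the $\varrho(\xi_i)$ with functions as coefficients. In particular this applies to the brackets of the $\varrho(\xi_i)$. Their symbols form a regular sequence, whose Koszul relations thus lift to $D$. Hence $\gr\M$ coincides over $V_\delta$ with the coordinate ring of $X_\delta$, which is smooth of codimension $c$. It follows that a power $\delta^{\ell_0}$ kills $\Ext^i_{\gr D}(\gr\M,\gr D)$ for $i\neq c$.

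Take a filtered free resolution of $\M$, and lift $\rho$ to a filtered endomorphism of it. We get a good filtration on $E^i=\Ext^i_D(\M,D)$. The module $\gr E^i$ is a subquotient of $\Ext^i_{\gr D}(\gr\M,\gr D)$, on which $\rho$ acts as $\delta$. For $i\ne c$, $\rho^{\ell_0}$ therefore lowers the filtration of $E^i$. This filtration is bounded below, $E^i$ is finitely generated, and $\rho$ is $D$-linear. So $\rho$ is nilpotent on $E^i$.

These assertions involve finitely many maps between finitely generated modules over the Weyl algebra of $R$. By generic freeness, applied to good filtrations, we may assume that these modules, and the kernels, images and cokernels involved, are $R$-free. Their formation then commutes with reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_CM}]
Fix $\ell$ as in Lemma~\ref{ext}. We work with a general reduction to which this lemma and Proposition~\ref{split} apply. By \cite[\S\S1--2]{BMR}, the Weyl algebra $D$ is an Azumaya algebra, free over its center $\Zc=\kp[x_i^p,\partial_i^p]$. For $\xi\in\g$, the element $\varrho(\xi^p-\xi^{[p]})$ lies in $\Zc$. Up to sign, it is obtained from the equation of $X$ attached to $\xi$ by raising variables and coefficients to the $p$-th power. The character $\chi$ does not contribute, since $d\chi(\xi^{[p]})=d\chi(\xi)^p$.

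Let $J\subset\Zc$ be the ideal generated by these elements. The graded ring $O:=\Zc/J$ is the Frobenius twist of $\kp[X]$, and $J\subset D\varrho(\g)$. So we have a $\Zc$-linear map $\iota:O\to\M$ with $\iota(1)=1$. Let $\mathfrak m\subset\Zc$ be the ideal of the origin.

For $\phi\in\kp[G]$, write $\Car(\phi(\gamma^{-1})d\gamma)=\phi^\flat d\gamma$. The linear form $\phi\mapsto\phi^\flat(1)^p$ vanishes on the ideal of the Frobenius kernel of $G$. It is thus an element of the restricted enveloping algebra, which we lift to $\Lambda\in U(\g)$. This form kills derivatives along left or right invariant vector fields, because $\Car$ kills exact forms. Hence $\xi\Lambda=0$ in the restricted enveloping algebra, and
\begin{equation}\label{integral}
\varrho(\xi)\varrho(\Lambda)\in JD\qquad(\xi\in\g).
\end{equation}

Let $F=\delta^\ell f(x)f'(x')$ with $f,f'\in\kp[V]$. By the definition of $\Lambda$, the $p$-th power of the value of $\Car(F\omega)/\omega$ at $(1,0)$ is the coefficient of $(x_1\cdots x_n)^{p-1}$ in $f\delta^\ell\varrho(\Lambda)f'$. By Proposition~\ref{split}, the operator $\delta^\ell\varrho(\Lambda)$ therefore acts non-trivially on $\kp[V]/(x_1^p,\dots,x_n^p)$. So it does not belong to $\mathfrak mD$, and there is a $\Zc$-linear form $t:D\to\Zc$ with $u:=t(\delta^\ell\varrho(\Lambda))\notin\mathfrak m$. By \eqref{integral}, the formula
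\[\tau(P)=t\big(P\varrho(\Lambda)\big)\bmod J\]
defines a $\Zc$-linear map $\tau:\M\to O$. The composition
\begin{equation}\label{summand}
O\xrightarrow{\ \iota\ }\M\xrightarrow{\ \rho^\ell\ }\M\xrightarrow{\ \tau\ }O
\end{equation}
is the multiplication by $u$.

We have $\Ext^i_\Zc(\M,\Zc)=\Ext^i_D(\M,\Hom_\Zc(D,\Zc))$, and $\Hom_\Zc(D,\Zc)$ is a finitely generated projective $D$-module. So $\rho^\ell$ kills $\Ext^i_\Zc(\M,\Zc)$ for $i\ne c$. By \eqref{summand}, $u$ kills $\Ext^i_\Zc(O,\Zc)$ for $i\neq c$. These modules are graded and $u\notin\mathfrak m$, so they vanish.

Next, assume that $f\in O$ satisfies $\delta^pf=0$. Then $\rho^p\iota(f)=0$, so $\rho^\ell\iota(f)=0$ and $uf=0$. The annihilator of $\delta^p$ in $O$ is graded, hence zero.

We have shown, for a dense set of reductions, that $\Ext^i(\kp[X],\kp[V\oplus V^*])=0$ for $i\ne c$, and that $\delta$ is not a zero divisor in $\kp[X]$. By generic freeness, both properties hold over $\K$. The first one says that $X$ is Cohen--Macaulay. The second one embeds $\K[X]$ in the domain $\K[X_\delta]$.
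\end{proof}

\section{Null-fiber of the moment map -- regular $\theta$ case}\label{theta}

Let $(G,V)=(H_0,\h_1)$ come from a regular $\ZZ_m$-grading, defined by an automorphism $\theta$. Let $\cc\subset\h_1$ be a Cartan subspace and let $r=\dim\cc$ be the rank. Then $\h^\cc$ is a Cartan subalgebra of $\h$. The representation is stable, $S$ is the torus with Lie algebra $(\h^\cc)_0$, and
\[\dim\g-\dim V=d-r.\]
Conversely, a stable locally free $\theta$-representation is regular: the centralizer $\h^\cc$ then has no nonzero $\theta$-fixed vector, so it is abelian. Thus \cite[Theorem~4.6]{Bu} is the case $d=0$ of our problem, and we turn to $d>0$.

\begin{theorem}\label{thm_theta}
Consider a regular grading of a simple Lie algebra $\h$, such that $(G,V)$ is not locally free and does not belong to the family \eqref{open}. The following assertions are equivalent.
\begin{enumerate}[label=(\roman*)]
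\item $X$ is irreducible.
\item $X$ is Cohen--Macaulay.
\item The scheme $X$ is normal.
\item $(G,V)$ satisfies $(\star)$.
\item $(G,V)$ appears in Table~\ref{tab_normal}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\h$&$m$&$G$ (up to isogeny)&$V$\\\hline
1&any&1&$H$&$\h$\\
2&$\fsl_{mk}$, $k\geqslant2$&$\geqslant2$&$S(GL_k^m)$&$\bigoplus_{j\in\ZZ_m}\Hom(U_j,U_{j+1})$\\
3&$\fso_{2lk+2}$&$2l$&$SO_{k+2}\times GL_k^{l-1}\times SO_k$&$\bigoplus_{j=0}^{l-1}\Hom(U_j,U_{j+1})$\\
4&$\fsl_{2k}$&4&$GL_k$&$S^2U\oplus\Lambda^2U^*$\\
5&$\fsl_{2k+1}$&4&$SO_{k+1}\times Sp_k$&$\Hom(U_0,U_1)$\\
6&$\fso_{3k+1}$&3&$SO_{k+1}\times GL_k$&$\Hom(U_0,U_1)\oplus\Lambda^2U_1^*$\\
7&$E_6$&2&$SL_2\times SL_6$&$\K^2\otimes\Lambda^3\K^6$\\
8&$E_6$&4&$SL_2\times SL_3^2\times\mathbb G_m$&$\K^2\oplus(\K^2\otimes\K^3\otimes\K^3)$\\
9&$E_7$&3&$SL_3\times SL_6$&$\K^3\otimes\Lambda^2\K^6$\\
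10&$E_6$&8&$SL_3\times\mathbb G_m^2$&$\K^3\oplus S^2(\K^3)^*\oplus\K$\\\hline
\end{tabular}
\medskip
\caption{Normal cases with $d>0$. The $U_j$ are the natural modules of the factors of $G$. In lines 4--6, $k$ is even. In lines 4, 5 and 10, $\theta$ is outer.}\label{tab_normal}
\end{table}

Line 1 is the theorem of Sempliner and Yang. Line 2 is the case of cyclic quivers mentioned in the introduction. The regular gradings with $m=2$ are the quasi-split symmetric pairs, so we get the following, where the split case is due to Panyushev \cite{Pan94}.

\begin{corollary}
The commuting scheme of a quasi-split symmetric pair with $\h$ simple is normal and Cohen--Macaulay, except for $(\fsl_{2k+1},\mathfrak s(\mathfrak{gl}_{k+1}\times\mathfrak{gl}_k))$, where it is reducible.
\end{corollary}

We prove the theorem as follows. After a lemma on Levi subalgebras, we show (i)$\Rightarrow$(v) in Propositions~\ref{classical} and~\ref{exceptional}, and (v)$\Rightarrow$(iv) in Proposition~\ref{star}. Theorem~\ref{thm_CM} gives (iv)$\Rightarrow$(ii). Normality is then reduced to the rank one cases of Lemma~\ref{rankone}.

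We use the stratification of $X$ by the decomposition classes of $\h_1$ \cite[Lemma~1.5, Proposition~4.3]{Bu}. The stratum of the pairs $(x,y)$ with $x$ in a given class is irreducible of dimension $n+\dim\zz_1$, where $\zz$ is the center of the centralizer of the semisimple part of $x$. Only the open class gives the dimension $n+r$. So $X$ is irreducible if and only if it is equidimensional. Since $X$ is a cone, each of (ii) and (iii) implies (i).

Let $s\in\cc$, $\lf=\h^s$ and $\lf'=[\lf,\lf]$. The induced grading of $\lf'$ is regular, and we denote by $X(\lf')$ its null-fiber. If $\theta$ permutes $j$ simple ideals of $\lf'$ cyclically, their sum contributes the $\theta$-representation of a regular $\ZZ_{m/j}$-grading of one of them. This contribution has positive rank.

\begin{lemma}\label{levi}
\begin{enumerate}[label=(\roman*)]
\item If $X$ is irreducible, or Cohen--Macaulay, then so is $X(\lf')$.
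\item If $X$ is Cohen--Macaulay and $X(\lf')$ is normal whenever $\lf'$ has rank $r=1$, then $X$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lf_1^\circ$ be the set of $x\in\lf_1$ such that $\ad x$ is invertible on $\h/\lf$. The map $G\times\lf_1^\circ\to\h_1$ is smooth. For such $x$, the equations $[x,y]=0$ force $y\in\lf_{-1}$, scheme-theoretically. By base change, we get a smooth map to $X$ from the open subset of $G\times\zz_1\times\zz_{-1}\times X(\lf')$ defined by $x\in\lf_1^\circ$. This subset contains $(1,s,0,0)$, and $X(\lf')$ is a cone. So equidimensionality and the Cohen--Macaulay property pass to $X(\lf')$, which gives (i).

In (ii), these smooth maps show that $X$ is normal along all strata of codimension at most one. We conclude by Serre's criterion.
\end{proof}

\begin{proposition}\label{classical}
Assume that $\h$ is classical, that $\theta$ is not a triality automorphism, and that $d>0$. If $X$ is irreducible, then $(G,V)$ is in lines 1--6 of Table~\ref{tab_normal} or in \eqref{open}.
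\end{proposition}

\begin{proof}
We may assume $m\geqslant2$, and we use the description of \cite[\S7]{Vin76}. The natural module is cyclically graded, $E=\bigoplus E_j$, and $\h_{\pm1}$ shifts the degree by $\pm1$. In inner type $A$, we get a cyclic quiver. In the other cases, a bilinear form folds the cycle into a chain $U_0\to\dots\to U_l$. Then $V$ contains the $\Hom(U_i,U_{i+1})$, and the interior nodes carry the groups $GL(U_i)$. Each end is of one of four types: a node with group $SO$ or $Sp$, or an additional summand $S^2$ or $\Lambda^2$ attached to the extreme node. For $\fso(E)$, the ends are of type $SO$ or $\Lambda^2$. For $\fsp(E)$, they are of type $Sp$ or $S^2$. In outer type $A$, there is one end from each of these two lists. Call $SO$ and $S^2$ \emph{symmetric} ends, and call $Sp$ and $\Lambda^2$ \emph{skew} ends.

For $x\in\cc$ general, we have $E=E'\oplus\ker x$, where all $E'_j$ have the same dimension $k\geqslant1$. A skew end gives a symplectic form on $E'_j$, so it forces $k$ to be even. Two skew ends would make the nonzero eigenvalues of $x$ multiple, contradicting regularity. Regularity also bounds $\dim\ker x$ by $1$ for $\fsl$, by $0$ for $\fsp$, and by $2$ for $\fso$. In particular $\ker x$ meets no $Sp$ node.

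Suppose that $\ker x$ meets a $GL$ node $E_j$. The centralizer of $x$ in $\h_{-1}$ kills $\ker x$. So the closed condition
\[\dim\big(x(E_{j-1})+y(E_{j+1})\big)\leqslant k\]
holds on $X^\circ$. The arrows $E_{j-1}\to E_j$ and $E_j\to E_{j+1}$ belong to distinct summands $V_1,V_2$ of $V$, and $V_1\times V_2^*\subset X$. A general point of $V_1\times V_2^*$ violates the condition, so $X$ is reducible.

Hence $\ker x$ lies in $SO$ nodes. In inner type $A$, we get line 2. If both ends are symmetric, then $r=k$, and a dimension count gives $d=0$ unless an $SO$ node has dimension $k+2$. This is line 3.

There remains the case of one symmetric end and one skew end. With a single node, we get line 4. Otherwise, consider the neighbor of the node at the skew end. If its dimension is greater than $k$, it is an $SO$ node. We then get line 5, line 6 or \eqref{open}. If its dimension is $k$, choose $s\in\cc$ whose kernel in $E'$ has dimension $2$ in each degree. One factor of $\lf'$ gives the same chain with $k=2$. Lemma~\ref{reducible}(ii) applies to it, with $A$ the node at the skew end. So $X$ is reducible by Lemma~\ref{levi}.
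\end{proof}

\begin{proposition}\label{exceptional}
Assume that $\h$ is exceptional or that $\theta$ is a triality automorphism, and that $d>0$. If $X$ is irreducible, then $(G,V)$ is in line 1 or in lines 7--10 of Table~\ref{tab_normal}.
\end{proposition}

\begin{proof}
Let $m\geqslant2$. On $\h^\cc$, $\theta$ acts as a regular element in the sense of Springer \cite{Sp}. It permutes the root system $\Phi$ of $\h$ freely, so $\dim\g=|\Phi|/m+d$. By Springer's determination of the regular elements and of their eigenvalues, $d>0$ occurs only in the following cases:
\begin{itemize}
\item $E_6^{(1)}$ with $m=2,4,8$, where $d=2,2,1$ and $\dim\g=38,20,10$;
\item $E_7^{(1)}$ with $m=3,7,9$, where $d=1$ and $\dim\g=43,19,15$;
\item $E_6^{(2)}$ with $m=8$, where $d=1$ and $\dim\g=10$.
\end{itemize}
Since the rank is positive, the labels of the Kac diagram are $0$ or $1$ \cite[\S8]{Vin76}. The nodes labelled $0$ give the root system of $G$. Table~\ref{tab_kac} lists, up to symmetry, all diagrams with the required values of $m$ and $\dim\g$.

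We number nodes as in Bourbaki, $0$ being the affine node. For $E_6^{(2)}$, the nodes $0,\dots,4$ have marks $1,2,3,2,1$. Each node $i$ labelled $1$ gives a summand of $V$. The center of $\g$ acts on it by a scalar $t_i$, and the only relation is $\sum a_it_i=0$, where the $a_i$ are the marks.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Type&$m$&Nodes labelled 1&$V$ as a $[G,G]$-module&Case\\\hline
$E_6^{(1)}$&2&2&$A\otimes\Lambda^3\K^6$&line 7\\
&4&0, 4&$A\oplus(A\otimes U\otimes U')$&line 8\\
&4&1, 2, 6&$\K^4\oplus(A\otimes\Lambda^2\K^4)\oplus(\K^4)^*$&(a)\\
&8&0, 1, 2, 4, 6&$\K\oplus A\oplus\K\oplus(A\otimes B)\oplus B$&(b)\\
&8&1, 2, 3, 5, 6&$\K\oplus(A\otimes B)\oplus B\oplus B\oplus\K$&(d)\\\hline
$E_7^{(1)}$&3&3&$U\otimes\Lambda^2\K^6$&line 9\\
&7&0, 4, 6&$U\oplus(U^*\otimes B\otimes B')\oplus(A\otimes B)$&(d)\\
&9&1, 4, 6, 7&$(A\otimes B)\oplus(B\otimes B'\otimes B'')\oplus B''\oplus\K$&(d)\\
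&9&0, 1, 2, 5, 7&$\K\oplus U\oplus U^*\oplus(U^*\otimes A)\oplus A$&(c)\\\hline
$E_6^{(2)}$&8&1, 3&$(A\otimes B)\oplus(S^2B\otimes B')$&(d)\\
&8&0, 3, 4&$U\oplus S^2U^*\oplus\K$&line 10\\\hline
\end{tabular}
\medskip
\caption{Exceptional candidates. Here $A,B,B',B''$ are the natural modules of distinct $SL_2$ factors, and $U,U'$ those of $SL_3$ factors. Summands follow the order of the nodes.}\label{tab_kac}
\end{table}

In the cases (d), $X$ is reducible by Lemma~\ref{reducible}(ii), applied to $A$. In the three other cases, we use Lemma~\ref{reducible}(i). We dualize one summand and show that an element $\xi\in\g$ which kills a general vector is zero.

(a) Dualize the last summand. The quartic invariant of $A\otimes\Lambda^2\K^4$ gives $t_2=0$. Hence $t_1=-t_6$, and $\xi$ acts in the same way on the two copies of $\K^4$. It preserves the splitting of $\K^4$ into two planes defined by the general pencil of skew forms. It kills two general vectors, whose components span both planes. So $\xi$ is zero on $\K^4$, and then $\xi=0$.

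(b) Dualize the summand $A$. There are $[G,G]$-invariants of weights $t_0$, $t_2$, $2t_4$ and $-t_1+t_4+t_6$, so these vanish on $\xi$. The relation $t_0+t_1+2t_2+3t_4+t_6=0$ then gives $t_i=0$ for all $i$. Finally, $[G,G]$ acts locally freely: the summand $A\otimes B$ reduces it to $SL_2$, acting on two independent vectors.

(c) Dualize the summand $A$. There are $[G,G]$-invariants of weights $t_0$, $t_1+t_2$, $t_2+2t_5$ and $t_1+t_5-t_7$. With $t_0+2t_1+2t_2+3t_5+t_7=0$, we get again $t_i=0$. The summands of the nodes $2$ and $5$ reduce $[G,G]$ to $SL_2$, and the nodes $1$ and $7$ provide two independent vectors.
\end{proof}

\begin{proposition}\label{star}
The representations of Table~\ref{tab_normal} satisfy $(\star)$.
\end{proposition}

\begin{proof}
In line 1, we have $S=T$ and $\Delta=0$.

\emph{Classical cases.} Given a $T$-module $U$ and $t>0$, let $u_+$ and $u_-$ be the numbers of weights with $\nu(\lambda)>t$ and with $\nu(\lambda)<-t$, respectively. Writing $|\alpha-\beta|$ as the length of an interval, we get
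\begin{align*}
\|\Hom(U,U')\|&=\int_0^\infty\sum_\pm\big(u_\pm\dim U'+u'_\pm\dim U-2u_\pm u'_\pm\big)\,dt,\\
\|S^2U\|,\ \|\Lambda^2U\|&=\int_0^\infty\big((\dim U\pm1)(u_++u_-)-2u_+u_-\big)\,dt.
\end{align*}
For $SO$ and $Sp$ nodes, $u_+=u_-$, and we drop the sign. Thus $2\Delta=\int_0^\infty Q\,dt$, where $Q$ is given in lines 2, 4, 5 and 6 respectively by
\begin{gather*}
\sum_{j,\pm}(u_{j,\pm}-u_{j+1,\pm})^2,\qquad 2(u_+-u_-)^2,\qquad 2(u_0-u_1)^2,\\
(u_0-u_{1,+})^2+(u_0-u_{1,-})^2+(u_{1,+}-u_{1,-})^2.
\end{gather*}
So $\Delta\geqslant0$. Its zero set consists of the $W_G$-translates of a subspace of dimension $k-1$ in line 2, and of dimension $k/2$ in lines 4--6. This dimension is $d=\dim\g-\dim V+r$, and Lemma~\ref{check}(i) applies.

In line 3, we have $d=1$, and $Q$ is the sum over both signs of
\[\sum_{j=0}^{l-1}(u_j-u_{j+1})^2+2u_1-u_0+u_l.\]
The $u_j$ are integers, so $\sum_{j\geqslant1}(u_j-u_{j+1})^2+u_l\geqslant u_1$. The expression is therefore at least $(u_0-u_1)(u_0-u_1-1)+2u_1\geqslant0$. It vanishes only if $u_0\leqslant1$ and $u_j=0$ for $j\geqslant1$. Thus $\Delta$ vanishes only on the translates of a line.

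\emph{Exceptional cases.} We use Lemma~\ref{check}(ii). In line 7, let $\Gamma_{S'}$ consist of the cocharacters $(s_1,s_1,s_2,s_2,s_3,s_3)$ of $SL_6$. In line 9, take the cocharacters $(s,s,s,-s,-s,-s)$. In both cases $V$ and $\g$ have the same nonzero $S'$-weights, and $Z_G(S')/S'$ is semisimple. Both sides of \eqref{balance} are characters of $Z_G(S')$ and they agree on $S'$, so they are equal.

For line 7, we are left with $SL_2^4$ acting on $(\K^2)^{\otimes4}$. For $a_i\geqslant0$ and $\epsilon$ running over $\{\pm1\}^4$,
\[\sum_\epsilon\Big|\sum_i\epsilon_ia_i\Big|\geqslant\sum_\epsilon\sgn\Big(\sum_i\epsilon_i\Big)\sum_i\epsilon_ia_i=6\sum_ia_i,\]
whereas the roots contribute $4\sum a_i$.

For line 9, we are left with $SL_3^3$ acting on $(\K^3)^{\otimes3}$. Let $a,b,b'$ be dominant cocharacters of the three factors, and put $w=(a_1-a_3)+(b_1-b_3)+(b'_1-b'_3)$. Then
\[\sum_{i,j,k}|a_i+b_j+b'_k|\geqslant\sum_{i,j,k}\sgn(6-i-j-k)(a_i+b_j+b'_k)=5w,\]
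whereas the roots contribute $4w$.

In line 8, the weights are $\pm\epsilon-3t$ and $\pm\epsilon+a_i+b_j+t$. Define $S'$ by $\epsilon=t=0$ and $b=-a$, and take $\lambda_0$ with $a_1>a_2>a_3$. Both sides of \eqref{balance} equal $2\sum_{i<j}(a_i-a_j+b_j-b_i)$. With $w_i=a_i+b_i+t$ for $i\leqslant3$ and $w_4=-3t$, we get
\[\Delta'=\sum_{i=1}^4\max(|\epsilon|,|w_i|)-2|\epsilon|.\]
This is positive outside of $\Gamma_{S'}$.

In line 10, the weights are $a_i+t_0$, $t_3-a_i-a_j$ and $t_4$, with $t_0+2t_3+t_4=0$. Let $S'$ be the image of the cocharacter $\lambda_0=(1,0,-1)$ of $SL_3$. Both sides of \eqref{balance} equal $4(a_1-a_3)$. Moreover $2\Delta'=|a_2+t_0|+|t_3-2a_2|+|t_3+a_2|+|t_4|$, which is positive outside of $\Gamma_{S'}$.
\end{proof}

\begin{remark}\label{rk_open}
For the family \eqref{open}, $Q$ is obtained from that of line 6 by adding $u_{1,+}+u_{1,-}-2u_0$. It vanishes when $u_{1,+}=u_{1,-}\in\{u_0,u_0-1\}$. So $\Delta$ vanishes on a cone of dimension $k+1$, whereas $d=k/2+1$, and $(\star)$ fails. The criteria of Lemma~\ref{reducible} do not apply to the rank one member either. This is why the family is left out.
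\end{remark}

\begin{lemma}\label{rankone}
If $(G,V)$ is in Table~\ref{tab_normal} and has rank one, then $X$ is normal.
\end{lemma}

\begin{proof}
We know that $X$ is integral and Cohen--Macaulay. A point $z\in X$ is smooth if and only if $\dim\g_z=d$, since $\g_z$ is the kernel of the transpose of $d_z\mu$. The strata of codimension one are the conormal bundles of the nilpotent orbits. It is enough to find a normal point of $X$ in each of them.

For the adjoint representation of $\fsl_2$, $X$ is the normal variety of $2\times3$ matrices of rank at most one. Line 3 with $k=1$ is obtained from this variety by $l-1$ applications of Lemma~\ref{line}. Line 4 with $k=2$ coincides with line 3 for $k=1$ and $l=2$.

Consider line 5 with $k=2$. Here $SO_3\times SL_2$ acts on $\K^3\otimes\K^2$, and $d=1$. There are four nilpotent orbits. The first one consists of the tensors spanning a tangent plane to the isotropic cone, and has dimension $5$. So a point $(x,y)$ is smooth when $x$ or $y$ is of this kind. The conormal spaces at $0$, and at $v\otimes e_1$ with $v$ isotropic, contain such a $y$. In the last case, $x=v\otimes e_1$ with $v$ non-isotropic. The stabilizer of $x$ is the product of $\fso_2$ with a line, and $\fso_2$ acts non-trivially on the conormal space $v^\perp\otimes e_2^*$. So $X$ is normal. Line 6 with $k=2$ follows by Lemma~\ref{line}.

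In line 10, $X$ is a hypersurface $ab=f$ over the null-fiber $X_0$ of $GL(U)$ acting on $S^2U^*\oplus(U\otimes\det)$, where $\dim U=3$. The open set $a\ne0$ is $X_0\times\mathbb G_m$, so $X_0$ is integral and Cohen--Macaulay. By Lemma~\ref{line}, it suffices to show that $X_0$ is normal. After rescaling, its equations are
\[q^*q=v\otimes v^*+v^*(v)\operatorname{Id}\qquad(q\in S^2U^*,\ v\in U,\ q^*\in S^2U,\ v^*\in U^*).\]
Where $q$ or $q^*$ is invertible, $X_0$ is a fiber bundle with fiber $X(SO_3,\K^3)$, so it is normal there.

Let $(e_i)$ be a basis of $U$ with dual basis $(x_i)$, and write $x_1x_2$ for $x_1\otimes x_2+x_2\otimes x_1$. The nilpotent orbits with $q$ singular are determined by the rank of $q$ and the position of $v$. If $q=0$, the conormal space contains an invertible $q^*$. So does the conormal space at $(q,v)=(x_1^2,e_2)$, with $(q^*,v^*)=(e_1e_2+e_3^2,x_1)$. The six other orbits are represented in the following points $(q,v;q^*,v^*)$ of $X_0$:
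\begin{gather*}
(x_1^2+x_2^2,e_1;0,0),\qquad(x_1x_2,e_1;e_3^2,0),\qquad(x_1x_2,e_3;e_3(e_1+e_2),x_1+x_2),\\
(x_1x_2,0;e_3^2,x_3),\qquad(x_3^2,e_3;e_1e_2,0),\qquad(x_3^2,0;e_1^2+e_2^2,x_1).
\end{gather*}
In each case the stabilizer in $\mathfrak{gl}(U)$ is a line. For the first two points, it is spanned by $e_3\otimes x_2$. For the third one, it is spanned by $e_3\otimes(x_1-x_2)$. For the next two, it is spanned by $\operatorname{diag}(1,-1,0)$, and for the last one by $e_2\otimes x_3$. So these points are smooth.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm_theta}]
We have shown that (i), (ii), (iv) and (v) are equivalent, and that (iii) implies them. Assume that they hold, and let $\lf=\h^s$ be such that the grading of $\lf'$ has rank one. Its $\theta$-representation comes from a regular grading of a simple Lie algebra, and $X(\lf')$ is irreducible by Lemma~\ref{levi}(i).

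This representation is not in \eqref{open}. Indeed, $\ad s$ identifies $\g/\lf_0$ with $V/\lf_1$. So the function $\Delta$ of $(L_0,\lf_1)$ is a restriction of that of $(G,V)$, and the two representations have the same $d$. The zero set of the former thus has dimension $d$, which rules out \eqref{open} by Remark~\ref{rk_open}.

If the representation is locally free, then $X(\lf')$ is normal by \cite[Theorem~4.6]{Bu}. The five exceptions do not occur, because either $\h$ is classical or $m\leqslant8$. Otherwise the representation is in Table~\ref{tab_normal}, and $X(\lf')$ is normal by Lemma~\ref{rankone}. Now (iii) follows from Lemma~\ref{levi}(ii).
\end{proof}

\begin{remark}\label{rk_red}
Let $\K=\mathbb C$, let $W$ be the Weyl group of $\cc$, and let $\cc^\vee\subset V^*$ be the dual Cartan subspace. By \cite[\S3]{BLLT}, there is a finite injective Poisson morphism
\[(\cc\oplus\cc^\vee)/W\longrightarrow X/\!\!/G,\]
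which is conjectured there to be an isomorphism onto the underlying reduced scheme. In the cases of Table~\ref{tab_normal}, $X=X^\circ$ is the closure of $G\cdot(\cc\oplus\cc^\vee)$, and it is normal. The morphism is then bijective with normal target, so it is an isomorphism of \emph{schemes}. This applies for instance to lines 8 and 9, which are neither locally free, nor of rank one, nor symmetric pairs, and so are not covered by the general results of \cite{BLLT}.
\end{remark}

\end{document}
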